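# A characterization of compact AC(σ) operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashton and Doust gave a sufficient condition for $\sum\lambda_jP_j$ to be a compact $AC(\sigma)$ operator when the eigenvalues lie on finitely many rays. We show that uniform boundedness of the half-plane projections is necessary and sufficient for every spectrum of finite crossing number. This includes spectra on arbitrary finite unions of convex or real-analytic arcs. Our bound is linear in the crossing number, which is optimal. The criterion fails on a single $C^\infty$ arc, even in Hilbert space, and no criterion using only the eigenvalues and the norms of spectral projections can hold in general. For arbitrary spectra we give a necessary and sufficient condition in terms of flows. We also prove that every compact $AC(\sigma)$ operator $T$ is an $AC(\sigma(T))$ operator.

## 1. Introduction

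### Definitions

We identify $\mathbb C$ with $\mathbb R^2$. For a finite list $S=[z_0,\dots,z_n]$ and a line $\ell$, count the connected components of the set of times at which the polygonal path through $S$ lies on $\ell$. The maximum of this count over all lines is denoted by $\operatorname{vf}(S)$. Following [AD1, DLS], put
$$\operatorname{var}(f,\sigma)=\sup_{S\subset\sigma}\frac{\sum_k|f(z_k)-f(z_{k-1})|}{\operatorname{vf}(S)},\qquad \|f\|_{BV(\sigma)}=\|f\|_\infty+\operatorname{var}(f,\sigma).$$
For compact $\sigma$, the Banach algebra $AC(\sigma)$ is the closure of the polynomials in $z,\bar z$ in this norm. An operator $T$ on a complex Banach space $X$ is an *$AC(\sigma)$ operator* if there is a bounded unital homomorphism $AC(\sigma)\to B(X)$ sending $z$ to $T$. It is *well-bounded* if $\sigma$ can be taken to be a real interval.

A *system* $(\lambda_j,P_j)$ consists of a nonempty sequence of distinct nonzero complex numbers, either finite or tending to $0$, and nonzero finite-rank projections with $P_jP_k=0$ for $j\ne k$. Write
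$$\Lambda=\{0\}\cup\{\lambda_j\},\qquad S_r=[-r,r]^2,\qquad F_r=\{0\}\cup(\Lambda\setminus S_r),$$
$$P(A)=\sum_{\lambda_j\in A}P_j,\qquad Q_r=P(\mathbb C\setminus S_r),\qquad T_r=\sum_{\lambda_j\notin S_r}\lambda_jP_j.$$
We use $P(A)$ only when the sum is finite.

Call the system *admissible* if the $\lambda_j$ and $P_j$ are the nonzero eigenvalues and Riesz projections of a compact operator which is an $AC(\sigma)$ operator for some $\sigma$.

### Previous results

Cheng and Doust [CD] characterized the admissible systems with real eigenvalues. Results of Doust and Walden [DW] imply that a compact $AC(\sigma)$ operator equals $\sum\lambda_jP_j$, summed in a suitable order.

For complex eigenvalues, the best converse I know is the main theorem of Ashton and Doust [AD2, Theorem 5.1]. It states that a system is admissible if its eigenvalues lie on finitely many rays from $0$ and the partial sums of the projections along each ray, in order of decreasing modulus, are bounded.

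Later work describes the function algebras for some further sets, including a sequence on a parabola [DA] and polygonally inscribed unions of convex curves [AlD]. The latter class excludes tangencies such as that between $y=x^2$ and $y=x^3$ on $[0,1]$.

The problem of characterizing admissible systems is recorded in [AD3], together with the conjecture that every $AC(\sigma)$ operator is an $AC(\sigma(T))$ operator. Two further questions are left open in [AD2, §7]:

- Must a convergent rearrangement of $\sum\lambda_jP_j$ have the same sum?
- For commuting compact well-bounded $A,B$, does well-boundedness of $A+B$ make $A+\mathrm iB$ an $AC(\sigma)$ operator?

### New results

A half-plane *separates* two points if it contains exactly one of them. For a list $S$, let $\operatorname{cr}(S)$ be the largest number of consecutive pairs separated by one half-plane. The *crossing number* of $\Lambda$ is
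$$\kappa(\Lambda)=\sup_{F\subset\Lambda\text{ finite}}\ \min\{\operatorname{cr}(S):S\text{ is an ordering of }F\}.$$
The *half-plane condition* is
$$K:=1+\sup\{\|P(H)\|:H\text{ a half-plane},\ 0\notin\overline H\}<\infty.\tag{HP}$$

**Theorem 1.** *Suppose $\kappa(\Lambda)<\infty$. Then the system is admissible if and only if (HP) holds. In that case $T_r$ converges in norm, as $r\to0$, to a compact $AC(\Lambda)$ operator $T$, and*
$$\|f(T)\|\le 321\,\kappa(\Lambda)K^7\,\|f\|_{BV(\Lambda)}\qquad(f\in AC(\Lambda)).$$

Suppose $\Lambda$ lies on $N$ arcs, along each of which every real affine function changes sign at most $q$ times. Listing the points arc by arc gives $\kappa(\Lambda)<N(q+1)$. One can take $q=1$ for segments and $q=2$ for convex arcs. A finite $q$ exists for each compact real-analytic arc, by Hurwitz's theorem and compactness of the unit sphere of a finite-dimensional space. The arcs may cross or touch in any way.

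In the setting of [AD2, Theorem 5.1], each $P(H)$ in (HP) is a sum of at most $N$ partial sums along rays. So is each partial sum of the projections in the order used there. That theorem therefore follows from Theorem 1 and the summation statement in the next theorem.

**Theorem 2.** *For an arbitrary system the following are equivalent.*

*(a) The system is admissible.*

*(b) There is $L<\infty$ such that, for every $r>0$ and all unit vectors $x\in X$, $x^*\in X^*$, some antisymmetric function $w:F_r\times F_r\to\mathbb C$ satisfies*
$$\sum_{z\in F_r}w(\lambda_j,z)=x^*(P_jx)\quad(\lambda_j\in F_r),\qquad \sum_{z\in F_r\cap H}\ \sum_{z'\in F_r\setminus H}|w(z,z')|\le L\quad\text{for all half-planes }H.$$

*(c) The operators $T_r$ converge in norm to an $AC(\Lambda)$ operator $T$.*

*When these conditions hold, the operator in (a) is necessarily $T$. In particular, every compact $AC(\sigma)$ operator $T$ is an $AC(\sigma(T))$ operator.*

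*Moreover, $\sum\lambda_jP_j$ converges in norm to $T$ in every order in which the partial sums of $\sum P_j$ are bounded, and such an order exists. No rearrangement converges to a different operator, even in the weak operator topology.*

In (b), $w$ is a flow with sources $x^*(P_jx)$ and a sink at $0$. Condition (HP) bounds the net flow across each line, whereas (b) bounds the total flow. The next theorem shows that this distinction cannot be avoided.

**Theorem 3.** *There is a countable compact set $\Lambda$, with sole limit point $0$ and lying on the graph of a $C^\infty$ function, for which (a) and (b) below hold.*

*(a) Some compact Hilbert space operator $T=A+\mathrm iB$ with spectrum $\Lambda$ satisfies (HP) but is not an $AC(\sigma)$ operator for any $\sigma$. Here $A$ and $B$ are compact and commute, and every real linear combination of them is well-bounded.*

*(b) There are two systems of rank-one projections with eigenvalue set $\Lambda\setminus\{0\}$, one admissible and one not, such that $\|P(E)\|=\|P'(E)\|$ for every finite set $E$.*

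*(c) For each $m\ge2$ there is a system with $m^2$ eigenvalues, $K\le5$ and crossing number at most $2m$, whose functional calculus has norm at least $m/4$.*

Thus the linear dependence on $\kappa$ in Theorem 1 is optimal. Chazelle and Welzl [CW] proved that $\kappa(F)\le C\sqrt{|F|}$ for every finite planar set $F$. For $n$ eigenvalues, Theorem 1 therefore gives the bound $CK^7\sqrt n$, and its order in $n$ is also optimal.

I do not know whether (HP) can be sufficient for some $\Lambda$ with $\kappa(\Lambda)=\infty$. The conjecture of [AD3] for noncompact operators is not addressed here.

## 2. Variation and extension

Let $F$ be finite. Any half-plane can be perturbed so that its boundary misses $F$, without changing its intersection with $F$.

Orient each two-element subset $e=\{z,z'\}$ of $F$ arbitrarily, and write $\nabla_ef=f(z)-f(z')$. For complex weights $w=(w_e)$, define the norm
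$$\operatorname{load}(w)=\max_H\sum_{H\text{ separates }e}|w_e|.$$

**Lemma 4.** *For finite $F$,*
$$\operatorname{var}(f,F)=\max\Big\{\sum_e|w_e||\nabla_ef|:\operatorname{load}(w)\le1\Big\}.$$

*Proof.* We first note that
$$\operatorname{cr}(S)\le\operatorname{vf}(S)\le\operatorname{cr}(S)+1.$$
The first inequality is clear. For the second, shift a given line $\ell$ slightly to each side. Every component counted for $\ell$ produces two crossings of the shifted lines in total, except that one may be lost at each end of the path. Hence $2\operatorname{cr}(S)\ge2\operatorname{vf}(S)-2$.

Given a list $S$, let $w_e$ count its traversals of $e$. Then $\operatorname{load}(w)=\operatorname{cr}(S)\le\operatorname{vf}(S)$. This proves that the variation is at most the stated maximum.

Conversely, let $\operatorname{load}(w)\le1$ and $t>0$. The multigraph with multiplicities $2\lfloor t|w_e|\rfloor+2$ has an Euler circuit $S$. The variation of $f$ along $S$ is at least $2t\sum|w_e||\nabla_ef|$, while $\operatorname{vf}(S)\le2t+|F|^2+1$. Let $t\to\infty$. ∎

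We use the definition of variation on all subsets of the plane. It is invariant under affine bijections, and
$$\operatorname{var}(fg)\le\|f\|_\infty\operatorname{var}g+\|g\|_\infty\operatorname{var}f.$$
For a finite positive measure $\mu$ on half-planes, Lemma 4 gives
$$|f(z)-f(z')|\le\int|\chi_H(z)-\chi_H(z')|\,d\mu(H)\ \text{ for all }z,z'\quad\Longrightarrow\quad\operatorname{var}f\le\|\mu\|.\tag{1}$$
In particular, indicators of half-planes, strips and rectangles have variation at most $1$, $2$ and $4$ respectively.

Applying (1) with horizontal and vertical lines shows that a Lipschitz function $g$ on $\mathbb C$ satisfies $\operatorname{var}(g,\sigma)\le4r\operatorname{Lip}(g)$ whenever $\sigma\subset S_r$ or $g$ vanishes outside $S_r$. Polynomial approximation in $C^1$ then shows that smooth functions belong to $AC(\sigma)$.

Fix a smooth $\varphi$, supported in $S_2$ and equal to $1$ near $S_1$, and put $\varphi_r(z)=\varphi(z/r)$. The same estimate gives
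$$\|z\varphi_r\|_{BV(\mathbb C)}+\|\bar z\varphi_r\|_{BV(\mathbb C)}=O(r).\tag{2}$$

The next lemma combines McShane's extension formula [M] with linear programming duality, which is also used in the study of crossing numbers [HP09].

**Lemma 5.** *Every function $f$ on a finite set $F$ has a Borel extension $g$ to $\mathbb C$ which is constant near each point of $F$ and satisfies*
$$\|g\|_\infty=\|f\|_\infty,\qquad\operatorname{var}(g,\mathbb C)\le\sqrt2\operatorname{var}(f,F).$$

*Proof.* Choose finitely many half-planes $H_k$, with boundaries missing $F$, which realize all sets $F\cap H$. The dual of the linear program in Lemma 4 provides $\mu_k\ge0$ with $\sum\mu_k=\operatorname{var}(f,F)$ and
$$|f(z)-f(z')|\le d(z,z'):=\sum_k\mu_k|\chi_{H_k}(z)-\chi_{H_k}(z')|\qquad(z,z'\in F).$$
The pseudometric $d$ is defined on the whole plane. Extend $\operatorname{Re}f$ by
$$z\mapsto\min_{z'\in F}\big(\operatorname{Re}f(z')+d(z,z')\big),$$
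and extend $\operatorname{Im}f$ likewise. Compose the resulting complex function with the nearest-point projection onto the disc of radius $\|f\|_\infty$. This gives an extension with $|g(z)-g(z')|\le\sqrt2\,d(z,z')$. It is constant near each point of $F$, and (1) bounds its variation. ∎

## 3. The main inequality

**Proposition 6.** *Let $F\subset\mathbb C$ be finite with $|F|\ge2$, and let $\nu$ map $F$ into a normed space. Suppose that*
$$\Big\|\sum_{z\in F\cap H_1\cap H_2\cap H_3}\nu(z)\Big\|\le M$$
*for all half-planes $H_1,H_2,H_3$. Then every $f:F\to\mathbb C$ satisfies*
$$\Big\|\sum_{z\in F}f(z)\nu(z)\Big\|\le80\,\kappa(F)\,M\,\|f\|_{BV(F)}.$$

We construct a potential for $\nu$ on the complement of a path through $F$. We then approximate it by a function which changes at most twice along any segment in that complement. This step is similar in spirit to Suri's window partition of a polygon [S].

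*Proof.* Put $\kappa=\kappa(F)\ge1$. Rotate so that the points of $F$ have distinct real parts.

**Step 1: cells and doors.** Take a polygonal path through an ordering of $F$ with $\operatorname{cr}\le\kappa$, and an open axis-parallel rectangle $R$ containing it. Let $\Gamma$ be the union of the path, the top and bottom sides of $R$, and a horizontal segment joining a point of $F$ to the left side of $R$. Thus $\Gamma$ is a finite union of nonvertical segments, and $\Gamma\cup\partial R$ is connected.

Draw vertical lines, called *walls*, through all endpoints of these segments and all intersection points of nonparallel segments. Let $V$ be the finite set of points of $\Gamma$ on walls. It contains $F$.

The walls cut $\Gamma$ into segments, called *pieces*, with endpoints in $V$. Between consecutive walls, the pieces cut $R$ into open trapezoids or triangles, called *cells*. The set $V$ cuts the parts of the walls inside $R$ into open segments, called *doors*. Each door $D$ has one cell $D^-$ on its left and one cell $D^+$ on its right.

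The graph with the cells as vertices and the doors as edges is a forest. Indeed, a cycle would give a closed polygonal curve in $R\setminus\Gamma$ which crosses some door exactly once. Its winding numbers about the two endpoints of that door would differ. This is impossible, because both endpoints lie in the connected set $\Gamma\cup\partial R$, which the curve avoids.

Choose a root in each tree of the forest.

**Step 2: the potential.** Define $\Phi$ on the cells by setting it to zero at the roots and requiring
$$\Phi(D^+)-\Phi(D^-)=\begin{cases}\nu(z)&\text{if }D\text{ lies vertically above }z\in F,\\0&\text{if there is no such }z.\end{cases}$$
Suppose a segment in $R\setminus\Gamma$ runs from a cell $\tau$ rightwards to a cell $\tau'$. Then $\Phi(\tau')-\Phi(\tau)$ is the sum of $\nu$ over the points vertically below the segment. This region is an intersection of three half-planes, so
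$$\|\Phi(\tau')-\Phi(\tau)\|\le M.\tag{3}$$
In particular, (3) holds for adjacent cells.

**Step 3: a stopping rule.** Set $\Psi=\Phi$ at the roots. If $\tau$ has parent $\tau_0$, set
$$\Psi(\tau)=\begin{cases}\Psi(\tau_0)&\text{if }\|\Phi(\tau)-\Psi(\tau_0)\|\le M,\\ \Phi(\tau)&\text{otherwise.}\end{cases}$$
In the second case, call the door between $\tau_0$ and $\tau$ *marked*.

The difference $\Theta=\Phi-\Psi$ has norm at most $M$ on every cell. The jump of $\Psi$ is zero across an unmarked door, and has norm at most $2M$ across a marked door.

*A nonvertical segment in $R\setminus\Gamma$ crosses at most two marked doors.* To see this, note that the cells it visits form a simple path in the forest. This path is the union of two descending paths starting at its vertex nearest the root. On either descending path, let $\tau$ be the cell just after the first marked door, if there is one. Then $\Psi(\tau)=\Phi(\tau)$. By (3), every later cell $\tau'$ on that path satisfies $\|\Phi(\tau')-\Psi(\tau)\|\le M$. By induction, no later door on that path is marked.

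**Step 4: summation by parts.** Extend $f$ by Lemma 5 and multiply by $\chi_R$. The resulting function $g$ equals $f$ on $F$, vanishes on $\partial R$, and satisfies
$$\operatorname{var}(g,\mathbb C)\le\sqrt2\operatorname{var}(f,F)+4\|f\|_\infty\le4\|f\|_{BV(F)}.$$
Let $G(D)$ be the value of $g$ at the lower endpoint of $D$ minus its value at the upper endpoint. The sum of $G(D)$ over the doors above $z\in F$ telescopes to $f(z)$. Hence
$$\sum_{z\in F}f(z)\nu(z)=\sum_DG(D)\big(\Psi(D^+)-\Psi(D^-)\big)+\sum_\tau\Theta(\tau)\Big(\sum_{D^+=\tau}G(D)-\sum_{D^-=\tau}G(D)\Big).\tag{4}$$

Let $a,a'$ be the lower left and lower right corners of $\tau$, and let $b,b'$ be its upper left and upper right corners. The last bracket in (4) telescopes to
$$(g(a)-g(b))-(g(a')-g(b'))=(g(a)-g(a'))-(g(b)-g(b')).$$
This remains true when a vertical side of $\tau$ is a point or lies in $\partial R$.

Let $\mathcal E$ consist of the endpoint pairs of all pieces and all marked doors. Each piece borders at most two cells, so (4) gives
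$$\Big\|\sum_{z\in F}f(z)\nu(z)\Big\|\le2M\sum_{e\in\mathcal E}|\nabla_eg|.\tag{5}$$

**Step 5: counting crossings.** A line missing $V$ meets at most $\kappa+3$ pieces. If it is vertical, it meets no door. Otherwise, its intersection with $R\setminus\Gamma$ consists of at most $\kappa+2$ segments, so it meets at most $2(\kappa+2)$ marked doors.

Unit weights on $\mathcal E$ therefore have load at most $3\kappa+7\le10\kappa$. By Lemma 4, the right side of (5) is at most $2M\cdot10\kappa\cdot4\|f\|_{BV(F)}$. ∎

## 4. Proofs of Theorems 1 and 2

Let $\mathcal D$ be the algebra of functions on $\Lambda$ which are constant near $0$. A system defines a unital homomorphism
$$\pi:\mathcal D\to B(X),\qquad\pi(f)=f(0)I+\sum_j(f(\lambda_j)-f(0))P_j.$$
Boundedness of $\pi$ will always refer to the $BV(\Lambda)$ norm.

**Lemma 7.** *If $\pi$ is bounded, it extends to an $AC(\Lambda)$ calculus for $T=\lim T_r$. The system is then admissible and satisfies (HP), and the summation statements of Theorem 2 hold.*

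*Proof.* Elements of $\mathcal D$ are restrictions of smooth functions. By (2), the closure of $\mathcal D$ contains $z$ and $\bar z$. Thus this closure is $AC(\Lambda)$, and $\pi$ extends to it.

Put $T=\pi(z)$. Since $z\chi_{S_r}=z\varphi_r\chi_{S_r}\to0$ in $BV(\Lambda)$, we have $T_r\to T$. Hence $T$ is compact. It commutes with $Q_r$, equals $T_r$ on the range of $Q_r$, and has norm at most $\|T-T_r\|$ on the kernel. Its nonzero eigenvalues and Riesz projections are therefore exactly the $\lambda_j$ and $P_j$. Condition (HP) follows from $\|\chi_H\|_{BV}\le2$.

For any enumeration put $E_n=\sum_{j\le n}P_j$. For fixed $r$ and all large $n$,
$$T-\sum_{j\le n}\lambda_jP_j=T(I-E_n)=(T-T_r)(I-E_n).$$
Thus the series converges to $T$ whenever the $E_n$ are bounded.

To obtain such an enumeration, order the eigenvalues by decreasing $\max(|\operatorname{Re}\lambda_j|,|\operatorname{Im}\lambda_j|)$. Break ties using a real linear functional which is injective on the countable set $\Lambda$. Initial segments then have indicators of the form $1-\chi_{S_r}+(\chi_{S_r}-\chi_{S_s})\chi_H$, whose $BV$ norms are uniformly bounded.

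Finally, suppose a rearrangement converges to $U$ in the weak operator topology. Then $Q_rU=T_r$. Each $Ux$ lies in the weak closure, hence the norm closure, of the span of the ranges of the $P_j$. The uniformly bounded operators $Q_r$ converge strongly to the identity on that subspace. Therefore $Ux=\lim Q_rUx=Tx$. ∎

The following fact is standard in the theory of generalized scalar operators. We include its proof.

**Lemma 8.** *Let $\psi$ be an $AC(\sigma)$ calculus for $T$. If $g\in C^\infty(\mathbb C)$ is holomorphic near $\sigma(T)$, then $\psi(g)$ is the operator $g(T)$ given by the Riesz calculus.*

*Proof.* First suppose that $g$ vanishes near $\sigma(T)$. Multiplying by a cutoff equal to $1$ on $\sigma$, we may assume it has compact support. The holomorphic functions
$$\zeta\mapsto\psi\big(g/(\zeta-z)\big)\quad(\zeta\notin\operatorname{supp}g),\qquad \zeta\mapsto(\zeta-T)^{-1}\psi(g)\quad(\zeta\notin\sigma(T))$$
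agree where both are defined. Together they form an entire function vanishing at infinity. Hence $\psi(g)=0$.

In general, choose a contour defining $g(T)$, and a smooth $\eta$ supported inside it and equal to $1$ near $\sigma(T)$. The first case gives $\psi(\eta)=I$. Thus $(\zeta-T)^{-1}=\psi(\eta/(\zeta-z))$ on the contour. Cauchy's formula yields $g(T)=\psi(g\eta)=\psi(g)$. ∎

**Proof of Theorem 2.**

*(a) implies (b).* Let $T$ be an operator as in (a), with an $AC(\sigma)$ calculus $\psi$. Fix $r$, and let $f:F_r\to\mathbb C$ satisfy $f(0)=0$. Then $\|f\|_\infty\le\operatorname{var}(f,F_r)$.

Choose $s>r$ with $\Lambda\cap S_s=\Lambda\cap S_r$. Extend $f$ to $g$ by Lemma 5, and put $h=g(1-\chi_{S_s})$. This function vanishes near $\Lambda\cap S_r$ and equals $f(\lambda_j)$ near each $\lambda_j\notin S_r$. Moreover,
$$\|h\|_{BV(\mathbb C)}\le5\|f\|_\infty+\sqrt2\operatorname{var}(f,F_r)\le7\operatorname{var}(f,F_r).$$
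Convolve $h$ with a smooth probability density of sufficiently small support. This preserves its values near $\Lambda$. It does not increase the $BV(\mathbb C)$ norm, by translation invariance and the triangle inequality. Lemma 8 now gives
$$\Big\|\sum_{\lambda_j\in F_r}f(\lambda_j)P_j\Big\|\le L\operatorname{var}(f,F_r),\qquad L=7\|\psi\|.\tag{6}$$

By Lemma 4, $\operatorname{var}(f,F_r)$ is the norm of the vector $\nabla f=(\nabla_ef)_e$ in the norm dual to the load. For unit vectors $x,x^*$, the functional
$$\nabla f\mapsto\sum_{\lambda_j\in F_r}(f(\lambda_j)-f(0))\,x^*(P_jx)$$
has norm at most $L$, by (6). By Hahn–Banach, it has the form $\sum_ew_e\nabla_ef$ with $\operatorname{load}(w)\le L$. Extend $w$ antisymmetrically to ordered pairs and take $f=\chi_{\{\lambda_j\}}$. This gives (b).

*(b) implies (c).* Given $f\in\mathcal D$, choose $r$ such that $f$ is constant on $\Lambda\cap S_r$. For unit vectors $x,x^*$, antisymmetry gives
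$$x^*(\pi(f)x)=f(0)x^*(x)+\sum_ew_e\nabla_ef.$$
By Lemma 4, $\|\pi(f)\|\le|f(0)|+L\operatorname{var}(f,\Lambda)$. Apply Lemma 7.

*(c) implies (a).* The identification of the eigenvalues and Riesz projections in Lemma 7 used only the norm convergence of $T_r$.

It remains to identify the operator $T$ in (a). Choose a smooth $h$ equal to $1$ near $\Lambda\cap S_r$ and to $0$ near $\Lambda\setminus S_r$. Then $(1-\varphi_r)h$ vanishes near $\Lambda$. By Lemma 8,
$$T-T_r=T(I-Q_r)=\psi(zh)=\psi(z\varphi_r)(I-Q_r).$$
This tends to zero by (2), since $\pi$, and hence the family $Q_r$, is bounded.

If $X$ is infinite-dimensional, then $\sigma(T)=\Lambda$. Otherwise $T$ is diagonalizable and trivially has an $AC(\sigma(T))$ calculus. The summation statements were proved in Lemma 7. ∎

The proof also shows that
$$\text{a system is admissible if and only if }\pi\text{ is bounded.}\tag{7}$$

**Proof of Theorem 1.** Necessity of (HP) follows from (7) and Lemma 7.

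Assume (HP). Then $\|\pi(\chi_H)\|\le K$ whenever $0\notin\partial H$. Since $S_r$ is an intersection of four such half-planes, $\|Q_r\|\le2K^4$.

Let $f\in\mathcal D$. Choose $r$ so small that $|F_r|\ge2$ and $f$ is constant on $\Lambda\cap S_r$. On $F_r$ put $\nu(0)=0$ and $\nu(\lambda_j)=P_j$. Given three half-planes, perturb them so that their boundaries miss $F_r$. Then
$$\sum_{z\in F_r\cap H_1\cap H_2\cap H_3}\nu(z)=Q_r\,\pi(\chi_{H_1})\pi(\chi_{H_2})\pi(\chi_{H_3}),$$
which has norm at most $2K^7$. Proposition 6, applied to $f-f(0)$, gives
$$\|\pi(f)\|\le|f(0)|+160\,\kappa(\Lambda)K^7\|f-f(0)\|_{BV(\Lambda)}\le321\,\kappa(\Lambda)K^7\|f\|_{BV(\Lambda)}.$$
Lemma 7 completes the proof. ∎

**Remark.** For tangent arcs, boundedness of the partial sums along each arc is not necessary. Let $x_j=4^{-j}$, and let $\Lambda$ consist of $0$ and the points $p_j=(x_j,x_j^2)$ and $q_j=(x_j,2x_j^2)$.

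A line $y=\ell(x)$ separates at most two of the pairs $p_j,q_j$. Indeed, separation at three abscissae $x>x'>x''$ would give
$$2x'^2\ge\ell(x')\ge\frac{x'-x''}{x-x''}\,x^2\ge3x'^2.$$
By Lemma 4, $\operatorname{var}(\chi_{\{p_1,\dots,p_n\}},\Lambda)\ge n/2$. Multiplication by $z$ on $AC(\Lambda)$ is therefore a compact $AC(\Lambda)$ operator with unbounded partial sums along the lower parabola. Theorem 1 nevertheless applies to this spectrum.

## 5. Proof of Theorem 3

### 5.1. Stretched grids

We use a version of the stretched grid of Bukh, Matoušek and Nivasch [BMN]:
$$G_m=\{(i,m^j):1\le i,j\le m\},\qquad m\ge2.$$
Functions on $G_m$ are written as arrays $f(i,j)$. A *box* is a subset whose index set is a product of two intervals. Applying (1) to lines between consecutive columns and rows gives
$$\operatorname{var}(f,G_m)\le\sum_i\max_j|f(i+1,j)-f(i,j)|+\sum_j\max_i|f(i,j+1)-f(i,j)|.\tag{8}$$
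In particular, the checkerboard $c_m(i,j)=(-1)^{i+j}$ has $BV$ norm at most $4m$.

**Lemma 9.** *(i) For every half-plane $H$, one of $G_m\cap H$ and $G_m\setminus H$ is a disjoint union of at most three boxes.*

*(ii) For $E\subset G_m$, the number of pairs of consecutive columns on which $\chi_E$ differs is at most $3\operatorname{var}(\chi_E,G_m)$. The same holds for rows.*

*Proof.* After perturbing and possibly taking a complement, write $H=\{y<\ell(x)\}$ with $\ell$ affine. The function
$$\rho(i)=\#\{1\le j\le m:m^j<\ell(i)\}$$
is monotone. We claim that it takes at most three nonzero values.

By symmetry, assume $\ell$ is nondecreasing. If $\rho$ is not identically zero, let $i_0$ be the first index with $\ell(i_0)>0$. The slope of $\ell$ is less than $\ell(i_0+1)$, so
$$\ell(i_0+1)\le\ell(i)<m\,\ell(i_0+1)\qquad(i_0<i\le m).$$
Thus $\rho$ takes at most two values after $i_0$, and it vanishes before $i_0$. This proves the claim and (i).

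For (ii), choose one horizontally adjacent pair on which $\chi_E$ differs for each column change. A chosen pair between columns $i$ and $i+1$ is separated by $H$ only if $\rho(i)\ne\rho(i+1)$. This happens for at most three values of $i$, so the chosen pairs have load at most $3$.

Similarly, choose one vertically adjacent pair for each row change. A pair between rows $j$ and $j+1$ is separated only if $j$ is a nonzero value of $\rho$. These pairs also have load at most $3$. Apply Lemma 4. ∎

### 5.2. Proof of (c)

Extend $m\times m$ arrays by zero, and give them the norm
$$\|x\|=\sum_{i,j=0}^m|x_{i+1,j+1}-x_{i+1,j}-x_{i,j+1}+x_{ij}|.$$
Assign the coordinate projections to the corresponding points of $G_m$.

Truncating a finitely supported sequence to an interval does not increase its variation. Applying this in each index shows that box projections are contractions. Lemma 9(i) gives $\|P(H)\|\le4$, so $K\le5$. Listing the points row by row gives $\kappa(G_m\cup\{0\})\le2m$.

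Extend $c_m$ to $0$ by the value $c_m(1,1)$. The half-planes used in (8) show that its $BV$ norm is still at most $4m$. The all-ones array has norm $4$, and its image under $\pi(c_m)$ has norm $4m^2$. Hence $\|\pi\|\ge m/4$. ∎

### 5.3. The set $\Lambda$

Let $J_m=[4^{-m},2\cdot4^{-m}]$. Choose an invertible affine image $G_m'$ of $G_m$ whose points have distinct real parts in the interior of $J_m$. By shrinking the imaginary parts, arrange that $G_m'$ lies on the graph of a smooth function supported in $J_m$, with $C^m$ norm at most $2^{-m}$.

The sum of these functions is $C^\infty$, and its graph contains
$$\Lambda=\{0\}\cup\bigcup_{m\ge2}G_m'.$$
We identify $G_m'$ with $G_m$. For $f$ on $G_m'$, let $\tilde f\in\mathcal D$ be its extension by zero. Multiplying the extension from Lemma 5 by the indicator of $J_m\times\mathbb R$ shows that
$$\|\tilde f\|_{BV(\Lambda)}\le3\|f\|_{BV(G_m)}.\tag{9}$$

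### 5.4. Proof of (a)

We use weighted exponentials, as in Babenko's classical construction of conditional bases. The function $\omega(t)=|\tan(t/2)|^{3/4}$ is a Muckenhoupt $A_2$ weight on the circle. By [HMW], the projection onto nonnegative frequencies is bounded on $L^2(\omega)$. Hence the projections onto intervals of frequencies have a common bound $K_0$.

Let $Y_m=\operatorname{span}\{e^{\mathrm ikt}:1\le k\le m\}\subset L^2(\omega)$. Let $W$ be translation by half a period, so that $We^{\mathrm ikt}=(-1)^ke^{\mathrm ikt}$.

The polynomial $p=\sum_{k=1}^me^{\mathrm ikt}$ satisfies $|p(t)|\le\min(m,1/|\sin(t/2)|)$, and $|p(t)|\ge m/2$ for $|t|\le1/m$. Consequently
$$\|p\|^2=\int|p|^2\omega\le Cm^{1/4},\qquad\|Wp\|^2=\int|p|^2\omega^{-1}\ge cm^{7/4}.$$
On the Hilbert tensor product $X_m=Y_m\otimes Y_m$, it follows that $\|W\otimes W\|\ge c'm^{3/2}$.

Assign the coordinate projections $P_z$ of the tensor basis to the points $z\in G_m'$. Box projections have norm at most $K_0^2$. By Lemma 9(i), every half-plane projection $P^{(m)}(H)$ on $X_m$ has norm at most $K_1=1+3K_0^2$. We thus obtain a system satisfying (HP) on the Hilbert sum $X=\bigoplus_mX_m$.

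This system is not admissible. Indeed, $\|\pi(\tilde c_m)\|\ge c'm^{3/2}$, whereas $\|\tilde c_m\|_{BV(\Lambda)}\le12m$ by (9), so (7) applies.

For a real linear functional $u$ on the plane, put $U_m=\sum_{z\in G_m'}u(z)P_z$. For every polynomial $q$ and every $b\ge\max_{G_m'}|u|$,
$$q(U_m)=q(-b)I+\int_{-b}^bq'(t)\,P^{(m)}(\{u>t\})\,dt.$$
Taking $q(t)=t$ and the least such $b$ shows that $\|U_m\|\to0$. Thus $U=\bigoplus U_m$ is compact. Taking $b=\max_\Lambda|u|$ gives
$$\|q(U)\|\le|q(-b)|+K_1\int_{-b}^b|q'|,$$
so $U$ is well-bounded.

Let $A$ and $B$ correspond to $u=\operatorname{Re}$ and $u=\operatorname{Im}$. They commute, and all their real linear combinations are well-bounded. The compact operator $T=A+\mathrm iB$ has the eigenvalues and Riesz projections of our system. It is therefore not an $AC(\sigma)$ operator for any $\sigma$. ∎

### 5.5. Proof of (b)

On $\mathcal D$, define
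$$\|f\|_*=\inf\Big\{\sum_k|a_k|\,\|\chi_{E_k}\|_{BV(\Lambda)}:f=\sum_ka_k\chi_{E_k},\ \chi_{E_k}\in\mathcal D\Big\},$$
using finite sums. This is an algebra norm. It dominates the $BV$ norm and agrees with it on indicators.

Complete $\mathcal D$ in each of the two norms. Let $P_j$ and $P_j'$ be multiplication by $\chi_{\{\lambda_j\}}$ on the respective completions. These are rank-one projections, and
$$\|\pi(f)\|=\|f\|_{BV(\Lambda)},\qquad\|\pi'(f)\|=\|f\|_*.$$
Thus the first system is admissible, and corresponding finite sums of projections have equal norms. By (7), it remains to show that the two norms are not equivalent.

Fix $N\ge1$, and put $b=2N$ and $n=b^{2N}$. Work on $G_{n+1}$, with indices relabelled $0,\dots,n$. We construct a function $f$ and a linear functional $\nu$ such that
$$\|f\|_{BV(G_{n+1})}\le3,\qquad\nu(f)\ge\sqrt{N/3},\qquad|\nu(\chi_E)|\le21\operatorname{var}(\chi_E,G_{n+1})\quad\text{for all }E.\tag{10}$$
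By (9), this gives $\|\tilde f\|_{BV(\Lambda)}\le9$. Applying $\nu$ to the restriction of any decomposition of $\tilde f$ gives $\|\tilde f\|_*\ge\sqrt{N/3}/21$. Since $N$ is arbitrary, (10) suffices.

*Construction.* For $0\le s\le2N$, divide the integers into consecutive *$s$-blocks* of length $nb^{-s}$, with one block starting at $0$. Put $r_s(t)=(-1)^{\lfloor tb^s/n\rfloor}$. The sum of $r_s$ over any interval has modulus at most $nb^{-s}$. For $s\ge1$, its sum over each $(s-1)$-block is zero.

For $1\le k\le N$, put
$$\xi_k(i,j)=r_{2k}(i)\,r_{2k-1}(j).$$
On a product of two $(2k-2)$-blocks, $\xi_1,\dots,\xi_{k-1}$ are constant and $\xi_k$ has mean zero. Thus the $\xi_k$ are independent uniform signs on $\{0,\dots,n-1\}^2$.

Let $u=\operatorname{sgn}(\xi_1+\dots+\xi_N)$, with $\operatorname{sgn}0=0$. Define
$$f(i,j)=\frac1n\sum_{0\le t<i}u(t,j),\qquad\nu_k(h)=\frac1n\sum_{i,j=0}^{n-1}\big(h(i+1,j)-h(i,j)\big)\xi_k(i,j),\qquad\nu=\sum_{k=1}^N\nu_k.$$
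Then
$$\nu(f)=\mathbb E|\xi_1+\dots+\xi_N|\ge\sqrt{N/3}.$$
The last inequality follows from Hölder's inequality, since the sum has second moment $N$ and fourth moment at most $3N^2$.

*The norm of $f$.* Clearly $\|f\|_\infty\le1$, and the first sum in (8) is at most $1$.

The martingale expansion of the sign function on $\{\pm1\}^N$ gives $u=\sum_k\theta_k\xi_k$, where $|\theta_k|\le1$ and $\theta_k$ depends only on $\xi_1,\dots,\xi_{k-1}$. Correspondingly $f=\sum f_k$, where
$$f_k(i,j)=\frac1n\sum_{0\le t<i}\theta_k(t,j)\,r_{2k-1}(j)\,r_{2k}(t).$$
For fixed $j$, the factor $\theta_k(t,j)$ is constant on $(2k-2)$-blocks. Complete blocks contribute zero, so $|f_k|\le b^{-2k}$.

As a function of $j$, $f_k$ changes only at the $b^{2k-1}$ boundaries of $(2k-1)$-blocks. The second sum in (8) is therefore at most
$$\sum_{k=1}^Nb^{2k-1}\cdot2b^{-2k}=1.$$
This proves $\|f\|_{BV(G_{n+1})}\le3$.

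*The bound on indicators.* Let $p$ be the larger of the numbers of column changes and row changes of $\chi_E$. If $p=0$, then $\nu(\chi_E)=0$. Otherwise,
$$|\nu_k(\chi_E)|\le\min\{p,\ b^{2k},\ p(p+1)b^{-(2k-1)}\}.$$
These three bounds arise as follows.

- At most $p$ values of $i$ contribute to $\nu_k(\chi_E)$.
- For fixed $j$, the sum over each of the $b^{2k}$ blocks on which $r_{2k}$ is constant telescopes, and has modulus at most $1$.
- For each contributing $i$, the difference $\chi_E(i+1,j)-\chi_E(i,j)$ is constant on each of at most $p+1$ intervals of $j$. The sum of $r_{2k-1}$ over each interval has modulus at most $nb^{-(2k-1)}$.

Summing geometric series, the indices with $b^{2k}\le p$ contribute at most $2p$, and those with $b^{2k-1}\ge p$ contribute at most $4p$. At most one index remains, and it contributes at most $p$. By Lemma 9(ii),
$$|\nu(\chi_E)|\le7p\le21\operatorname{var}(\chi_E,G_{n+1}).$$
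This proves (10) and completes the proof of Theorem 3. ∎
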